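\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Zbar}{\overline{\ZZ}_p}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
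\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve and $p$ an odd prime of good ordinary reduction. Assuming Greenberg's $\mu=0$ conjecture, Lei, Pollack and Pratap showed that the Mazur--Tate elements of $E$ have maximal $\lambda$-invariants exactly when $p$ divides the denominator of $L(E',1)/\Omega_{E'}$ for some isogenous curve $E'$. We determine, unconditionally, when such a denominator occurs and how large it is. The answer is a condition on Hecke eigenvalues, valid for every weight two newform with trivial character, and it yields an explicit list of elliptic curves. We show that this condition is equivalent to a congruence with a boundary symbol, and to the maximality of the Mazur--Tate elements over the real cyclotomic fields of $p$-power conductor. For Eisenstein newforms of square-free level, it is also equivalent to mod $p$ multiplicity one.
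\end{abstract}

\title[Mazur--Tate elements with maximal $\lambda$-invariants]{On the classification of Mazur--Tate elements with maximal $\lambda$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E/\QQ$ be an elliptic curve with good ordinary reduction at an odd prime $p$. Write $f_E$ for its newform, $\Omega_E$ for its real N\'eron period and $L_p(E)$ for its $p$-adic $L$-function. Let $G_n$ be the Galois group of the $n$-th layer of the cyclotomic $\Zp$-extension of $\QQ$. The Mazur--Tate element $\theta_n(E)\in\QQ_p[G_n]$ of \cite{MT} records the central values of $L(E,s)$ twisted by the characters of $G_n$. Its $\lambda$-invariant cannot exceed $p^n-1$. Whether this bound is attained is not determined by the rational torsion of $E$.

\begin{example}\label{ex:intro}
The curves 26b1 and 174b1 both have a rational point of order $p=7$. For the first, $\lambda(\theta_n(E))=7^n-1$ for all $n$. For the second, $\lambda(\theta_n(E))$ is eventually constant (see \cite[\S5.2]{LPP}).
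\end{example}

Lei, Pollack and Pratap distinguished the two behaviours by means of an $L$-value.

\begin{theorem}[\cite{LPP}]\label{thm:LPP}
Suppose that $E$ is isogenous to a curve $E'$ with $\mu(L_p(E'))=0$. If $\ord_p(L(E',1)/\Omega_{E'})\ge0$, then $\theta_n(E)$ and $L_p(E)$ have the same Iwasawa invariants for $n\gg0$. Otherwise, $\lambda(\theta_n(E))=p^n-1$ for all $n\geq0$.
\end{theorem}

The existence of $E'$ is Greenberg's $\mu=0$ conjecture \cite[Conjecture~1.11]{Greenberg}. Theorem~\ref{thm:LPP} does not say which curves fall into the second case. Its authors also observed in their data that maximality always comes with a congruence to a boundary symbol, and they suggested that for square-free conductor it is equivalent to mod $p$ multiplicity one. In this article, we classify the second case and prove that it is characterised by each of these properties.

\subsection{Main results}

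Throughout, $p$ is an odd prime and $f=\sum a_nq^n\in S_2(\Gamma_0(N))$ is a $p$-ordinary newform with $p\nmid N$. We fix embeddings of $\overline\QQ$ into $\CC$ and $\overline\QQ_p$, and a finite extension $K/\QQ_p$ containing the $a_n$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\FF$. The letters $\ell$ and $v$ denote primes.

\begin{defn}
We call $f$ \textbf{Eisenstein} if $a_v\equiv1+v\pmod\varpi$ for all $v\nmid N$. We say that $f$ satisfies $(\star)$ if
\begin{itemize}
\item $f$ is Eisenstein,
\item exactly one prime $\ell\mid N$ has $a_\ell\ne-1$, and
\item for this prime, $\ell^2\nmid N$ or $\ell\equiv-1\pmod p$.
\end{itemize}
\end{defn}

For a semistable elliptic curve, $(\star)$ says that some isogenous curve has a rational point of order $p$, and that there is exactly one prime of split multiplicative reduction.

Let $\phi^\pm$ be the plus and minus modular symbols of $f$, scaled so that the periods of each on $\Gamma_1(N)$ generate $\cO$. The valuation of the normalised central value is
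\[
\nu(f)=\ord_\varpi\phi^+(\{\infty\}-\{0\})\in\ZZ\cup\{\infty\}.
\]
For $f=f_E$ and $K=\QQ_p$, this is the least value of $\ord_p(L(E',1)/\Omega_{E'})$ in the isogeny class (Corollary~\ref{cor:neron}). If $f$ is Eisenstein, let $r(f)\ge1$ be the largest integer $r$ such that the trace of the Galois representation of $f$ is a sum of two characters modulo $\varpi^r$.

For a finite group $G$, we call an element of $K[G]$ \emph{maximal} if some scalar multiple of it is congruent to $\sum_{\sigma\in G}\sigma$ modulo $\varpi\cO[G]$. When $G=G_n$, this means that $\lambda=p^n-1$. We also apply the term to
\[
\vartheta_n(f)=\sum_{a\in(\ZZ/p^n\ZZ)^\times}\phi^+(\{\infty\}-\{a/p^n\})\,\sigma_a\in K[(\ZZ/p^n\ZZ)^\times],
\]
which amounts to the Mazur--Tate element over $\QQ(\mu_{p^n})^+$. The image of $\vartheta_{n+1}(f)$ in $K[G_n]$ is $\theta_n(f)$.

\begin{lthm}[Theorems~\ref{thm:nu} and \ref{thm:equiv}]\label{thmA}
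\leavevmode
\begin{itemize}
\item[(1)] If $f$ satisfies $(\star)$, then $\nu(f)=-r(f)$. Otherwise, $\nu(f)\ge0$.
\item[(2)] Condition $(\star)$ is equivalent to each of the following:
\begin{itemize}
\item[(i)] some scalar multiple of $\phi^+$ is $\cO$-valued and reduces modulo $\varpi$ to a boundary symbol on $\Gamma_0(N)$ that is non-zero at $\{\infty\}-\{0\}$;
\item[(ii)] $\vartheta_n(f)$ is maximal for all $n\ge1$;
\item[(iii)] $\vartheta_n(f)$ is maximal for infinitely many $n$.
\end{itemize}
\end{itemize}
\end{lthm}

Here there is no hypothesis on $\mu$-invariants, the level need not be square-free, and $p=3$ is allowed. For elliptic curves, we obtain an explicit form of Theorem~\ref{thm:LPP}.

\begin{lthm}[proved in \S\ref{S:proofB}]\label{thmB}
Let $E/\QQ$ have good ordinary reduction at the odd prime $p$. Then $\ord_p(L(E',1)/\Omega_{E'})<0$ for some $E'$ isogenous to $E$ if and only if $f_E$ satisfies $(\star)$. This happens if and only if $E$ is isogenous to a curve in the following list, where $\ell\ne p$ is prime and $k\ge1$:
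\begin{itemize}
\item $p=3$: the curve $y^2+axy+\ell^ky=x^3$, where $a\in\ZZ$, every prime factor of $a^3-27\ell^k$ is $\equiv-1\pmod3$, and $k\le2$ if $\ell\mid a$;
\item $p=5$: the curve $y^2+(1-t)xy-ty=x^3-tx^2$, where $t=\pm\ell^k$ and every prime factor of $t^2-11t-1$ is $\equiv-1\pmod5$;
\item $p=7$: the curve \textup{26b1}.
\end{itemize}
The Iwasawa invariants are as follows.
\begin{itemize}
\item[(a)] If $E$ is not isogenous to a listed curve, then $\theta_n(E)$ and $L_p(E)$ have the same Iwasawa invariants for $n\gg0$, provided that
\begin{equation}\label{eq:H}
\mu(L_p(E))\le\ord_p(L(E,1)/\Omega_E).
\end{equation}
For such $E$, this inequality holds if $p=3$, and for every $p$ it follows from Greenberg's conjecture.
\item[(b)] If $E$ is isogenous to a listed curve, then for all $n\ge0$,
\[
\mu(\theta_n(E))=\ord_p(L(E,1)/\Omega_E)\quad\text{and}\quad\lambda(\theta_n(E))=p^n-1.
\]
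\end{itemize}
\end{lthm}

\begin{remark}
We have not been able to remove \eqref{eq:H} from (a) when $p\ge5$. It is the only unproved hypothesis in our results, and it is necessary for the conclusion of (a) by Proposition~\ref{prop:dichotomy}. When $L(E,1)/\Omega_E$ is a $p$-adic unit, it says that $\mu(L_p(E))=0$, so removing it would settle further cases of Greenberg's conjecture. Recent preprints treat that conjecture for $p\le3$ (He--Yan \cite{HY}), for all but finitely many $p$ (Geng--Zhai \cite{GZ}), and for reducible $E[p]$ (Lin--Yin \cite{LY}). Our proofs do not use them.
\end{remark}

To prove Theorem~\ref{thmA}, we show that modulo $\varpi^{r(f)}$ an Eisenstein newform is the logarithmic derivative of an explicit combination $u$ of modular units. The product of the central value with an off-diagonal entry of the Galois representation is then the Kummer class of the ratio of the leading coefficients of $u$ at $0$ and $\infty$. This class takes a unit value if $(\star)$ holds, and it vanishes otherwise.

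At prime level, the denominator of the central value goes back to Mazur's winding homomorphism \cite[II.18]{Mazur}, and the Kummer class was computed by Wang \cite{Wang}, following Fukaya--Kato \cite[\S9.6]{FK}. Leading coefficients of units play a similar role in \cite{YY,WY}. The use of $q$-expansions to compare cuspidal and Eisenstein classes comes from \cite{Mazur} and \cite{Vatsal99}, and the correction terms in $u$ are akin to the higher Eisenstein elements of \cite{Lecouturier}. Our contribution is to carry out the comparison at arbitrary level and to the full depth $r(f)$, which is what the converse in Theorem~\ref{thmA}(1) requires.

For elliptic curves, bounds on the denominator are given in \cite{Angdinata}. On the algebraic side of the Birch and Swinnerton-Dyer formula, 26b1 appears as an exception in \cite{Lorenzini}, and curves with exactly one split prime are singled out in \cite{Melistas}. We use no case of that formula.

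\subsection{Interpretation in terms of multiplicity one}

Suppose that $N$ is square-free and $f$ is Eisenstein. Let $\mm$ be the ideal of the Hecke algebra generated by $p$, the $T_v-v-1$ for $v\nmid N$, and the $U_\ell-a_\ell$ for $\ell\mid N$. We say that \emph{mod $p$ multiplicity one} holds if both spaces of modular symbols $H^1_c(Y_0(N),\FF_p)^\pm[\mm]$ are one-dimensional.

\begin{lthm}[proved in \S\ref{S:proofC}]\label{thmC}
Let $f$ be an Eisenstein newform of square-free level. Then mod $p$ multiplicity one holds if and only if $f$ satisfies $(\star)$.
\end{lthm}

Thus, for a semistable curve with reducible $E[p]$, multiplicity one implies that the $\lambda$-invariants are maximal, and the converse holds under the hypothesis of Theorem~\ref{thm:LPP}. This is the equivalence suggested in \cite[\S1.2]{LPP}. The sign pattern in $(\star)$ is one of those for which Wake and Wang-Erickson \cite{WWE} determined the structure of an Eisenstein Hecke algebra. Our proof works directly with the Galois action and does not pass through the Gorenstein property.

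\subsection{Organisation}

Section~\ref{S:symbols} relates Mazur--Tate elements and N\'eron periods to $\nu(f)$. Section~\ref{S:units} contains the results on modular units. The main theorems are proved in \S\ref{S:proofs}, and \S\ref{S:examples} gives examples.

\section{Modular symbols and Mazur--Tate elements}\label{S:symbols}

\subsection{Modular symbols and boundary symbols}

For a congruence subgroup $\Gamma$ and an abelian group $A$, let $\Symb(\Gamma,A)$ be the group of $\Gamma$-invariant homomorphisms from the degree zero divisors on $\mathbb P^1(\QQ)$ to $A$. We abbreviate $\varphi(\{x\}-\{y\})$ to $\varphi(x,y)$. Signs refer to the involution $\iota$ induced by $x\mapsto-x$. The group
\[
H^1_c(Y_\Gamma,A)=\Hom(H_1(X_\Gamma,\mathrm{cusps};\ZZ),A)
\]
is contained in $\Symb(\Gamma,A)$, with equality if $A$ has no $6$-torsion.

The \emph{periods} of $\varphi$ on $\Gamma$ are the values $\varphi(x,\gamma x)$ for $\gamma\in\Gamma$. They are independent of $x$, additive in $\gamma$, and zero for parabolic $\gamma$. They all vanish if and only if $\varphi$ is a \emph{boundary symbol}, that is, $\varphi(x,y)=\beta(x)-\beta(y)$ for a $\Gamma$-invariant function $\beta$.

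\begin{lemma}\label{lem:level}
If $N\mid M$, a symbol on $\Gamma_1(N)$ has the same group of periods on $\Gamma(M)$ as on $\Gamma_1(N)$.
\end{lemma}

\begin{proof}
It suffices to see that $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\N&1\end{psmallmatrix}$ generate the image of $\Gamma_1(N)$ in $\SL_2(\ZZ/M\ZZ)$. Taking suitable powers reduces us to $M=\ell^k$, with $N$ replaced by its $\ell$-part. The case $\ell\nmid N$ is standard. If $\ell\mid N$, use the lower-diagonal-upper decomposition, noting that the diagonal part of $\begin{psmallmatrix}1&t\\0&1\end{psmallmatrix}\begin{psmallmatrix}1&0\\N&1\end{psmallmatrix}$ has first entry $1+Nt$.
\end{proof}

\begin{lemma}\label{lem:shimura}
Let $A$ be a torsion $\cO$-module. Suppose that $\varphi\in\Symb(\Gamma_0(N),A)$ has zero periods on $\Gamma_1(N)$ and that $\varphi|T_v=a_v\varphi$ for all $v\nmid N$. Put $x=\varphi(\infty,0)$.
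\begin{itemize}
\item[(1)] If $x\ne0$, then $f$ is Eisenstein.
\item[(2)] If $(a_v-v-1)x=0$ for all $v\nmid N$, then $\varphi$ is a boundary symbol on $\Gamma_0(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
The period of $\varphi$ at $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(N)$ is $s(d)$ for a homomorphism $s:(\ZZ/N\ZZ)^\times\to A$. The matrices defining $T_v$ are upper triangular modulo $N$, so $T_v$ multiplies this period homomorphism by $v+1$. Hence $(a_v-v-1)s=0$. Evaluating $\varphi|T_v$ at $\{\infty\}-\{0\}$ gives
\[
(a_v-v-1)x=\sum_{j=1}^{v-1}\varphi(0,j/v)=(v-1)s(v).
\]
Therefore $(a_v-v-1)^2x=0$, which proves (1). For (2), every class in $(\ZZ/N\ZZ)^\times$ contains a prime $v\not\equiv1\pmod p$, so $s=0$.
\end{proof}

\subsection{Mazur--Tate elements and $p$-adic $L$-functions}

Let $\alpha$ be the unit root of $X^2-a_pX+p$, and put $\phi^\alpha(t)=\phi^+(\infty,t)-\alpha^{-1}\phi^+(\infty,pt)$ for $t\in\QQ/\ZZ$. The Hecke relation at $p$ gives
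\begin{equation}\label{eq:dist}
\sum_{j=0}^{p-1}\phi^\alpha\Bigl(\frac{t+j}p\Bigr)=\alpha\phi^\alpha(t),\qquad
\sum_{a=1}^{p-1}\phi^\alpha(a/p)=\alpha(1-\alpha^{-1})^2\phi^+(\infty,0).
\end{equation}
Thus $a+p^n\Zp\mapsto\alpha^{-n}\phi^\alpha(a/p^n)$ is a measure on $\Zp^\times$. Its image in $K\otimes\varprojlim\cO[G_n]$ is $L_p(f)$, which is non-zero by \cite{Rohrlich}. The following is the argument of \cite{LPP}, stated in a form that is insensitive to the choice of period.

\begin{proposition}\label{prop:dichotomy}
If $\nu(f)<\mu(L_p(f))$, then $\mu(\theta_n(f))=\nu(f)$ and $\lambda(\theta_n(f))=p^n-1$ for all $n\geq0$. Otherwise, $\theta_n(f)$ and $L_p(f)$ have the same Iwasawa invariants for $n\gg0$.
\end{proposition}

\begin{proof}
Write $\mu=\mu(L_p(f))$, and let $L_n$ be the image of $L_p(f)$ in $K[G_n]$. Then
\[
\theta_0(f)=(a_p-2)\phi^+(\infty,0),\qquad\theta_n(f)=\alpha^{n+1}L_n+\alpha^{-1}\cor\theta_{n-1}(f),
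\]
where $\cor$ sends a group element to the sum of its preimages. If $\nu(f)<\mu$, then \eqref{eq:dist} forces $\alpha\equiv1\pmod\varpi$, so $\theta_0(f)$ has valuation $\nu(f)$. By induction, $\theta_n(f)\equiv\alpha^{-n}\theta_0(f)\sum_{\sigma\in G_n}\sigma$ modulo $\varpi^\mu$. If $\nu(f)\ge\mu$, then every $\varpi^{-\mu}\theta_n(f)$ is integral. Modulo $\varpi$, the image of $\cor$ lies in the $(p^n-p^{n-1})$-th power of the augmentation ideal. The claim follows once $p^n-p^{n-1}>\lambda(L_p(f))$.
\end{proof}

The next proposition belongs to the work of Sun and Kim--Sun on generating homology by symbols of $p$-power denominator. See \cite{HY} for references and stronger results. We give a short proof of the case we need.

\begin{proposition}\label{prop:generation}
There exist $n\ge1$ and $a$ prime to $p$ with $\phi^\alpha(a/p^n)\notin\varpi\cO$. In particular, $\mu(L_p(f))\le0$ if $p=3$.
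\end{proposition}

\begin{proof}
Suppose not. Let $\varphi$ be $\phi^+$ viewed with values in $K/\varpi\cO$, and put $x=\varphi(\infty,0)$ and $y=(\alpha^{-1}-1)x$. By \eqref{eq:dist}, $(\alpha^{-1}-1)y=0$. Hence
\[
\varphi(\infty,a/p^n)=\alpha^{-n}x=x+ny
\]
for every reduced fraction $a/p^n$ with $n\ge0$.

Let $\mathcal E$ be the group generated by $\begin{psmallmatrix}1&t\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\Nt&1\end{psmallmatrix}$ for $t\in\ZZ[1/p]$. By Vaserstein's theorem \cite{Vaserstein,Liehl}, it consists of all matrices in $\SL_2(\ZZ[1/p])$ that are upper unipotent modulo $N$. For $g\in\mathcal E$, multiply the columns by $p^i$ and $p^j$ so that they become primitive vectors in $\ZZ^2$. Some element of $\Gamma_0(N)$ carries these vectors to $(1,0)$ and $(a,p^{i+j})$. Therefore $\varphi(g\infty,g0)=x+(i+j)y$, that is,
\[
\varphi(\infty,g\infty)+iy=\varphi(\infty,g0)-x-jy.
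\]
The left side depends only on the first column of $g$, and the right side only on the second. Right multiplication by a generator preserves one of the columns, so both sides equal their value at $g=1$, which is $0$. For $g\in\Gamma_1(N)$ we have $i=0$. Thus all periods of $\phi^+$ on $\Gamma_1(N)$ lie in $\varpi\cO$, a contradiction.

For $p=3$, the last assertion follows because the measure is even and $\varprojlim G_n=\ZZ_3^\times/\{\pm1\}$.
\end{proof}

\begin{corollary}\label{cor:neron}
For $K=\QQ_p$, we have $\nu(f_E)=\min_{E'}\ord_p(L(E',1)/\Omega_{E'})$, where $E'$ runs over the isogeny class of $E$.
\end{corollary}

\begin{proof}
The plus symbol normalised by $\Omega_{E'}$ is $c_{E'}\phi^+$ for some $c_{E'}\in\QQ_p^\times$. The associated measure on $\Zp^\times$ is $\Zp$-valued by \cite[Corollary~18]{Wuthrich}, so $c_{E'}\in\Zp$ by Proposition~\ref{prop:generation}. If $E'$ is the optimal quotient of $J_1(N)$, its Manin constant is prime to $p$ since $p^2\nmid N$ \cite{Cesnavicius}. For this curve, $c_{E'}$ is a unit.
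\end{proof}

\section{General results on modular units}\label{S:units}

In this section, $R=\Zbar/\varpi^r$ for some $r\ge1$, and $M\ge3$ denotes an integer prime to $p$. We put $F=\QQ^{\mathrm{ab}}$ and $G_F=\Gal(\overline\QQ/F)$, and we fix a generator of $\Zp(1)$. Let $\tau$ be an element of the inertia group at $p$ whose image generates the tame quotient topologically. Galois groups act trivially on coefficient rings.

\subsection{Logarithmic derivatives}

Let $X$ be a smooth proper curve with geometrically connected fibres over the maximal unramified extension $\Zp^{\mathrm{ur}}$ of $\Zp$. Let $J$ be its Jacobian and $T=T_pJ=H^1(X_{\overline\QQ_p},\Zp(1))$. Represent a point of $J[p^n]$ by a divisor $D$, and write $p^nD=\dv h$, where $h$ is a unit at the generic point of the special fibre. Then $dh/h$ is regular modulo $p^n$ and depends only on the point. In the limit we obtain the Hodge--Tate map
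\[
\dlog:T\longrightarrow H^0(X,\Omega^1)\otimes\cO_{\CC_p}.
\]
It commutes with pull-backs and, for modular curves, with Hecke operators. We extend it linearly to other coefficient rings.

\begin{lemma}\label{lem:dlog}
The map $\dlog$ is injective on the $\tau$-invariants of $T\otimes\Fbar$ and of $T\otimes R$.
\end{lemma}

\begin{proof}
Since $p>2$, no connected group scheme of order $p$ over $\Zp^{\mathrm{ur}}$ has constant generic fibre \cite{Raynaud}. Hence the kernel of the reduction map on $J[p]$ has no trivial composition factor for inertia. Its composition factors are tame, so it has no non-zero $\tau$-invariant. Thus $J[p]^\tau$ injects into $J(\Fbar)[p]$. By the theorem of Cartier and Serre, $\dlog$ embeds $J(\Fbar)[p]\otimes\Fbar$ in $H^0(X_{\Fbar},\Omega^1)$; see \cite[II.14]{Mazur}. This proves the first case.

Write a non-zero element of $T\otimes R$ as $\delta y$, with $y\in T\otimes\Zbar$ primitive and $\delta\notin\varpi^r\Zbar$. If $\tau-1$ and $\dlog$ both kill $\delta y$, then they kill the image of $y$ in $T\otimes\Fbar$. This contradicts the first case.
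\end{proof}

We apply this to the geometrically connected curve $X(M)$ over $\ZZ[1/M,\zeta_M]$, whose cusps are defined over $\QQ(\zeta_M)$. We write $T_M$ for its Tate module and identify a differential $h\,dq/q$ with its expansion $h$ at $\infty$. There is an exact sequence
\begin{equation}\label{eq:relative}
0\to\Zp(1)\to H^1(X(M)_{\overline\QQ},\{0,\infty\};\Zp(1))\to T_M\to0,
\end{equation}
whose middle term is the Tate module of the generalised Jacobian with modulus $(0)+(\infty)$. If $x\in T_M\otimes R$ is fixed by $G_F$, its coboundary is the homomorphism
\[
\partial x:G_F\to R,\qquad g\mapsto(g\tilde x-\tilde x)(\infty,0).
\]
Here $\tilde x$ is any lift of $x$, and we evaluate on the imaginary axis.

\subsection{Siegel units}

For $s,t\in\ZZ_{(p)}\cap[0,1)$, not both zero, put
\[
g_{s,t}(z)=q^{(s^2-s+1/6)/2}\prod_{n\ge0}(1-q^{n+s}e^{2\pi it})\prod_{n\ge1}(1-q^{n-s}e^{-2\pi it}).
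\]
We use two facts from \cite[Chapter~2]{KL}. If $Ms,Mt\in\ZZ$, then $(g_{s,t}/\eta^2)^{2M}$ is modular of weight $-2M$ for $\Gamma(M)$. Also, $g_{s,t}(-1/z)$ is a root of unity times $g_{t,-s}(z)$, with the indices read modulo $\ZZ$.

Let $\cU$ be the group generated by the $g_{s,t}$, modulo constants. We write $\cU\otimes R$ additively. For $u\in\cU$, the series $\Theta(u)=q\frac{d}{dq}\log u$ is a weight two modular form of level prime to $p$, with constant term $\ord_qu$. Its non-constant part $\Theta^\circ(u)$ has coefficients in $\Zbar$.

If $\ord_qu=0$, then some prime-to-$p$ power of $u$ is a unit on some $Y(M)$. For $p\ge5$, take $u^{12M}$. For $p=3$, the condition $\ord_qu=0$ forces the total exponent of the $g_{s,t}$ in $u$ to be divisible by $3$, so we may take $u^{4M}$.

The leading coefficient of $u(-1/z)$ divided by that of $u(z)$ lies in $F^\times$. Let
\[
\kappa(u)\in\Hom(G_F,\Zp)
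\]
be its Kummer class. We extend $\Theta^\circ$ and $\kappa$ linearly to $\cU\otimes R$. For $d$ prime to $p$, define $B_d$ on $\cU$ by $u(z)\mapsto u(dz)$, and on series by $h(q)\mapsto d\,h(q^d)$. The first operator preserves $\cU$ because $g_{s,t}(dz)=\prod_{dt'\equiv t}g_{s,t'}(z)$. From the definitions,
\begin{equation}\label{eq:B}
\Theta^\circ(B_du)=B_d\Theta^\circ(u),\qquad\kappa(B_du)=\kappa(u).
\end{equation}

\begin{lemma}\label{lem:units}
\leavevmode
\begin{itemize}
\item[(1)] Let $Z=\sum_{m,j\ge1}mq^{mj}$ and $\ell\ne p$. Then $h_\ell=\eta(\ell z)^2/\eta(z)^2$ lies in $\cU$, we have $\Theta^\circ(h_\ell)=2(1-B_\ell)Z$, and $\kappa(h_\ell)$ takes a unit value.
\item[(2)] Let $\Phi:(\ZZ/d\ZZ)^2\to R$, with $p\nmid d$, satisfy $\Phi(-m,-j)=\Phi(m,j)$ and $\sum_j\Phi(0,j)=0$. There is $u_\Phi\in\cU\otimes R$, with coefficients in the ideal generated by the values of $\Phi$, such that
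\[
\Theta^\circ(u_\Phi)=\sum_{m,j\ge1}m\,\Phi(m,j)\,q^{mj}.
\]
If $\Phi(0,j)=0$ for all $j$ and $\sum_j\Phi(m,j)=0$ for all $m$, then $\kappa(u_\Phi)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Up to a constant, $h_\ell=\prod_{b=1}^{\ell-1}g_{0,b/\ell}$, and the formula for $\Theta^\circ$ follows from the product expansion of $\eta$. Since $\eta(-1/z)^2=-iz\,\eta(z)^2$, the ratio of leading coefficients is $1/\ell$. This is not a $p$-th power in $F$, as $p$ is odd.

(2) Let $\zeta=e^{2\pi i/d}$ and $\widehat\Phi(a,b)=d^{-1}\sum_j\Phi(a,j)\zeta^{-bj}$, so that $\widehat\Phi(0,0)=0$. With $m,j\geq1$ and congruences taken modulo $d$, we have
\[
\Theta^\circ(B_dg_{a/d,b/d})=-\sum_{m\equiv a}\sum_jm\zeta^{bj}q^{mj}-\sum_{m\equiv-a}\sum_jm\zeta^{-bj}q^{mj}.
\]
By Fourier inversion, we may take
\[
u_\Phi=-\tfrac12\sum_{(a,b)\ne(0,0)}B_dg_{a/d,b/d}\otimes\widehat\Phi(a,b).
\]
Under the last hypothesis, only terms with $a\ne0$ and $b\ne0$ occur. For these, the ratio of leading coefficients is a root of unity, whose Kummer class over $F$ is zero.
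\end{proof}

\subsection{Computing the coboundary}

We can now read off $\partial x$ from the $q$-expansion of $\dlog x$.

\begin{theorem}\label{thm:reciprocity}
Let $x\in T_M\otimes R$ be fixed by $\tau$, and suppose that $\dlog x=\Theta^\circ(u)$ for some $u\in\cU\otimes R$. After replacing $M$ by a multiple prime to $p$, the class $x$ is fixed by $G_F$ and $\partial x=\pm\kappa(u)$.
\end{theorem}

\begin{proof}
We first remove the constant term. Lift $u$ to $\cU\otimes\Zbar$, and lift $\dlog x$ to a cusp form $h$ over $\Zbar$. The non-constant coefficients of $\Theta(u)-h$ are divisible by $\varpi^r$. We claim that its constant term $c_0$ satisfies $12c_0\in\varpi^r\Zbar$.

We may assume $c_0\notin\varpi^r\Zbar$. Then $(\Theta(u)-h)/c_0$ reduces to a weight two form over $\Zbar/(\varpi^r/c_0)$ with expansion $1$. By the $q$-expansion principle, this form is defined over $\Zp^{\mathrm{ur}}/p^n$, where $p^n$ is the characteristic of that ring. At level prime to $p$, a form modulo $p^n$ with expansion $1$ has weight divisible by $(p-1)p^{n-1}$ \cite[\S4.4]{Katz}. Hence $p^n=3$, which proves the claim.

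Since $\ord_qh_2=1/12$, subtracting $h_2\otimes12c_0$ from the lift makes its constant term zero without changing its class in $\cU\otimes R$. By flatness, the new lift lies in $\ker(\ord_q)\otimes\Zbar$. After enlarging $M$, we can therefore write $u=\sum u_i\otimes\rho_i$, where the $u_i$ are units on $Y(M)$ over $\Zp^{\mathrm{ur}}$ and $\rho_i\in R$. After regrouping, we may assume that the additive group generated by the $\rho_i$ is the direct sum of the groups $\ZZ\rho_i$, of orders $p^{n_i}$.

By the $q$-expansion principle, $\sum\rho_i\,du_i/u_i=\dlog x$ as differentials with logarithmic poles at the cusps. The right side has no residues, so $\dv u_i=p^{n_i}D_i$ for cuspidal divisors $D_i$. The class
\[
y=\sum[D_i]\otimes\rho_i\in T_M\otimes R
\]
is fixed by $\Gal(\overline\QQ/\QQ(\zeta_M))$, which contains $\tau$ and $G_F$. By construction $\dlog y=\dlog x$, so $x=y$ by Lemma~\ref{lem:dlog}.

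Finally, trivialise the line bundle of $D_i$ at $\infty$ and $0$ using the $F$-rational parameters $e^{2\pi iz/M}$ and $e^{-2\pi i/(Mz)}$. This lifts $[D_i]$ to an $F$-point of the generalised Jacobian. Its multiple by $p^{n_i}$ lies in $\mathbb G_m(F)$ and equals the ratio of the leading coefficients of $u_i$, up to an inversion that depends only on conventions. Hence $\partial[D_i]=\pm\kappa(u_i)$ modulo $p^{n_i}$, with a sign independent of $i$. Summing over $i$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{The Galois representation}\label{S:galois}

In \S\ref{S:galois} and \S\ref{S:construct}, we assume that $f$ is Eisenstein. Let $\varepsilon$ be the $p$-adic cyclotomic character and $\omega$ its reduction. We let $G_\QQ$ act on modular symbols through $H^1_c(Y_0(N)_{\overline\QQ},K(1))$. Complex conjugation $c$ then acts as $-\iota$.

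The space $V=K\phi^-\oplus K\phi^+$ carries the representation $\rho$ attached to $f$. It is absolutely irreducible with determinant $\varepsilon$, and for $v\nmid Np$ it is unramified with $\tr\rho(\Fr_v)=a_v$. We use the following local properties \cite{Carayol}, \cite[\S3.1]{DDT}:
\begin{itemize}
\item at $p$, its semisimplification is $\xi\oplus\varepsilon\xi^{-1}$, with $\xi$ unramified and $\xi(\Fr_p)=\alpha$;
\item at $\ell\,\|\,N$, its semisimplification is $\xi\oplus\varepsilon\xi$, with $\xi$ unramified and $\xi(\Fr_\ell)=a_\ell=\pm1$;
\item if $\ell^2\mid N$, then $a_\ell=0$ and inertia at $\ell$ fixes no non-zero vector.
\end{itemize}

The lattice $L=\cO\phi^-\oplus\cO\phi^+$ consists of the elements of $V$ with integral periods on $\Gamma_1(N)$, so it is $G_\QQ$-stable. By Lemma~\ref{lem:level}, it embeds as a saturated submodule of $T_M\otimes\cO$ whenever $N\mid M$. Write
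\[
g\phi^-=\ma(g)\phi^-+\mb(g)\phi^+,\qquad g\phi^+=\mc(g)\phi^-+\md(g)\phi^+,
\]
and let $\fb$ and $\fc$ be the non-zero ideals generated by the values of $\mb$ and $\mc$.

Since $2\ma(g)=\tr\rho(g)+\tr\rho(cg)$, we have $\ma\equiv1$ and $\md\equiv\omega$ modulo $\varpi$. The same formula, together with
\[
\ma(gh)=\ma(g)\ma(h)+\mc(g)\mb(h),
\]
shows that $\fb\fc=\varpi^r\cO$ with $r=r(f)\geq1$. Thus $\chi=\ma\bmod\varpi^r$ is a character of $p$-power order, and
\begin{equation}\label{eq:trace}
\md\equiv\varepsilon\chi^{-1},\qquad\tr\rho\equiv\chi+\varepsilon\chi^{-1}\pmod{\varpi^r}.
\end{equation}
From now on, $R=\Zbar/\varpi^r$ for this value of $r$.

\begin{lemma}\label{lem:GF}
The sets $\mb(G_F)$ and $\mc(G_F)$ generate $\fb$ and $\fc$.
\end{lemma}

\begin{proof}
Divide $\mb$ by a generator of $\fb$ and reduce modulo $\varpi$. The result is the off-diagonal entry of a triangular representation with diagonal $(1,\omega)$. If this entry vanished on $G_F$, the image would be abelian. As the image contains $\mathrm{diag}(1,-1)$, it would then be diagonal, a contradiction. The same argument applies to $\mc$.
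\end{proof}

On the decomposition group at $p$, \eqref{eq:trace} gives $(\chi-\xi)(\chi-\varepsilon\xi^{-1})=0$, and $\xi\equiv1\pmod\varpi$. The second factor is a unit wherever $\omega\ne1$, and such elements generate the group. So $\chi=\xi$ there.

We may therefore view $\chi$ as a Dirichlet character $\prod_{\ell\mid N}\chi_\ell$ with $\chi(p)=\alpha$. Each $\chi_\ell$ is an even character of $(\ZZ/\ell\ZZ)^\times$, and it is trivial unless $\ell\equiv1\pmod p$. We extend $\chi_\ell$ to a completely multiplicative function on the positive integers by setting $\chi_\ell(\ell)=1$. Then $\chi(\ell)=\chi(\Fr_\ell)$ for $\ell\mid N$, if $\Fr_\ell$ is chosen to act trivially on $\mu_\ell$.

Let $N_0$ be the product of the primes $\ell\equiv1\pmod p$ with $\ell^2\mid N$, and put $\chi_0=\prod_{\ell\mid N_0}\chi_\ell$. Let $S=\{\ell\mid N:a_\ell=1\}$. Let $\fn=\{y\in R:y^2=0\}$, which is an ideal with $\fn^2=0$. For $\ell\mid N$ with $\ell\nmid N_0$, put
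\[
P_\ell(Y)=\begin{cases}1+Y&\text{if }a_\ell=-1,\\1-Y&\text{if }a_\ell=1,\\1-Y^2&\text{if }a_\ell=0.\end{cases}
\]

\begin{lemma}\label{lem:local}
The following hold, with all identities taken in $R$.
\begin{itemize}
\item[(1)] If $\ell\mid N$, $\ell\nmid N_0$ and $\ell\notin S$, then $\ell\equiv-1\pmod p$.
\item[(2)] For $v\nmid N_0$,
\[
(1-\chi(v)X)(1-v\chi(v)^{-1}X)=\begin{cases}1-a_vX+vX^2&\text{if }v\nmid N,\\(1-a_vX)P_v(vX)&\text{if }v\mid N.\end{cases}
\]
\item[(3)] If $\ell\mid N_0$, then $\sum_{j=1}^{\ell-1}\chi_\ell(j)=0$.
\item[(4)] If $\ell\in S$, then $\psi_\ell=\chi_\ell-1$ is a completely additive function with values in $\fn$, and $\ell\psi_\ell=\chi_0(\ell)\psi_\ell=\psi_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\nmid N$, part (2) follows from \eqref{eq:trace} and $\chi(p)=\alpha$. For $\ell\,\|\,N$, it follows from $\tr\rho(\Fr_\ell)=a_\ell(1+\ell)$. If $a_\ell=-1$, this equality also gives $2(1+\ell)\equiv0\pmod\varpi$, as required in (1).

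Let $\ell^2\mid N$. The image of inertia at $\ell$ is unipotent modulo $\varpi$, hence pro-$p$. It is generated by $\rho(t)$, where $t$ generates tame inertia. The eigenvalues $\zeta^{\pm1}$ of $\rho(t)$ are different from $1$, and conjugation by Frobenius gives $\zeta^\ell=\zeta^{\pm1}$. So $\zeta$ is a non-trivial $p$-power root of unity. By \eqref{eq:trace}, $\chi(t)$ is a root of $H(X)=(X-\zeta)(X-\zeta^{-1})$.

If $\zeta^\ell=\zeta$, then $\ell\mid N_0$ and $H$ divides $1+X+\dots+X^{\ell-2}$, which gives (3). If $\zeta^\ell=\zeta^{-1}$, then $\ell\equiv-1\pmod p$, so $\chi(t)=1$. As $H(1)$ divides $p$, we get $p=0$ and $\ell=-1$ in $R$. Moreover, Frobenius interchanges the eigenlines of $\rho(t)$, so it has trace zero. The left side of (2) is therefore $1+\ell X^2=1-(\ell X)^2$. This completes the proof of (1)--(3).

Let $\ell\in S$. On the decomposition group at $\ell$, we have $\chi+\varepsilon\chi^{-1}=1+\varepsilon$. On inertia this gives $\psi_\ell^2=0$. So $\psi_\ell$ is additive, and it is killed by $\ell-1$. Put $x=\chi(\ell)$. Comparing the different lifts of Frobenius gives $(x-\ell x^{-1})\psi_\ell=0$, and hence $(x^2-1)\psi_\ell=0$. As $x+1$ is a unit, $x\psi_\ell=\psi_\ell$. Finally, $x\equiv\chi_0(\ell)\pmod\fn$, which proves (4).
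\end{proof}

\subsection{Eisenstein newforms as logarithmic derivatives}\label{S:construct}

\begin{proposition}\label{prop:unit}
\leavevmode
\begin{itemize}
\item[(1)] If $a_\ell\ne-1$ for some $\ell\mid N$, then $f=\Theta^\circ(u)$ in $R[[q]]$ for some $u\in\cU\otimes R$ such that $\kappa(u)$ takes a unit value if $(\star)$ holds, and $\kappa(u)=0$ otherwise.
\item[(2)] If $a_\ell=-1$ for all $\ell\mid N$, then $(1-B_2)f=\Theta^\circ(u)$ for some $u\in\cU\otimes R$ such that $\kappa(u)$ takes a unit value.
\end{itemize}
\end{proposition}

\begin{proof}
Put $P=\prod_{\ell\mid N,\ \ell\nmid N_0}P_\ell(B_\ell)$. Comparing Euler factors by Lemma~\ref{lem:local}(2), we find
\[
f=P\sum_{(mj,N_0)=1}m\,\chi(j)\chi(m)^{-1}q^{mj}.
\]
Let $\Phi_0(m,j)$ be $\chi_0(j)\chi_0(m)^{-1}$ if $(mj,N_0)=1$, and $0$ otherwise. Since $\fn^2=0$, we have $\chi=\chi_0(1+\sum_{\ell\in S}\psi_\ell)$. Hence $f=PZ_0+\sum_{\ell\in S}PZ_\ell$, where
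\[
Z_0=\sum_{m,j\geq1}m\,\Phi_0(m,j)q^{mj},\qquad
Z_\ell=\sum_{m,j\geq1}m\,\Phi_0(m,j)\bigl(\psi_\ell(j)-\psi_\ell(m)\bigr)q^{mj}.
\]

The functions $\psi_\ell$ need not be periodic, but applying $1-B_\ell$ corrects this. By Lemma~\ref{lem:local}(4), the operator $B_\ell$ carries the $\psi_\ell(j)$-term of index $(m,j)$ to that of index $(m,\ell j)$. Likewise, it carries the $\psi_\ell(m)$-term of index $(m,j)$ to that of index $(\ell m,j)$. Let $\psi_\ell^\circ$ agree with $\psi_\ell$ on integers prime to $\ell$ and vanish on multiples of $\ell$. Then
\[
(1-B_\ell)Z_\ell=\sum_{m,j\geq1}m\,\Phi_\ell(m,j)q^{mj},\qquad
\Phi_\ell(m,j)=\Phi_0(m,j)\bigl(\psi_\ell^\circ(j)-\psi_\ell^\circ(m)\bigr),
\]
and $\Phi_\ell$ is even and periodic modulo $N_0\ell$. For each prime $\ell\mid N$ with $\ell\nmid N_0$ and $a_\ell\ne-1$, write $P=Q_\ell\cdot(1-B_\ell)$, where $Q_\ell$ is a polynomial in the operators $B_v$.

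Suppose first that $N_0>1$, so that $(\star)$ fails. By Lemma~\ref{lem:local}(3) and the Chinese remainder theorem, $\Phi_0$ and the $\Phi_\ell$ satisfy all the hypotheses of Lemma~\ref{lem:units}(2). Thus $u=Pu_{\Phi_0}+\sum_{\ell\in S}Q_\ell u_{\Phi_\ell}$ has $\Theta^\circ(u)=f$, and $\kappa(u)=0$ by \eqref{eq:B}.

Suppose now that $N_0=1$. Then $Z_0=Z$. Moreover, $\sum_j\Phi_\ell(0,j)=\psi_\ell((\ell-1)!)=0$ by Wilson's theorem, so $u_{\Phi_\ell}$ is defined. If $a_{\ell_0}\ne-1$ for some $\ell_0\mid N$, put
\[
u=\tfrac12Q_{\ell_0}h_{\ell_0}+\sum_{\ell\in S}Q_\ell u_{\Phi_\ell}.
\]
Then $\Theta^\circ(u)=f$, and \eqref{eq:B} gives
\[
\kappa(u)=\tfrac12Q_{\ell_0}(1)\kappa(h_{\ell_0})+\sum_{\ell\in S}Q_\ell(1)\kappa(u_{\Phi_\ell}),
\]
where $Q_\ell(1)$ is obtained by setting every $B_v$ equal to $1$. If at least two primes $\ell\mid N$ have $a_\ell\ne-1$, then every $Q_\ell(1)$ is zero. Otherwise $(\star)$ holds, and $Q_{\ell_0}(1)$ is a power of $2$. In that case, the first term takes a unit value, while the sum takes values in $\fn$. This proves (1).

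In the situation of (2), we have $f=PZ$ with $P=\prod_{\ell\mid N}(1+B_\ell)$, and we take $u=\frac12Ph_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

We begin with part (1), together with some supplements that are needed later.

\begin{theorem}\label{thm:nu}
If $f$ satisfies $(\star)$, then $\nu(f)=-r(f)$. Otherwise, $\nu(f)\ge0$. Moreover, if $f$ is Eisenstein and $r=r(f)$, then
\begin{itemize}
\item[(a)] $a_\ell\ne-1$ for some $\ell\mid N$;
\item[(b)] $\fb=\varpi^r\cO$ and $\fc=\cO$;
\item[(c)] $\phi^-$ and $\varpi^r\phi^+$ take all their values in $\cO$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\nu(f)<0$, then Lemma~\ref{lem:shimura}(1), applied to $\phi^+$ with values in $K/\cO$, shows that $f$ is Eisenstein. So we may assume throughout that $f$ is Eisenstein.

The eigenvalues of $\tau$ on $V$ are $1$ and $\varepsilon(\tau)$. Choose a primitive $e\in L$ fixed by $\tau$, and view it in $T_M\otimes\cO$, where $N\mid M$. By Hecke equivariance and multiplicity one for newforms, $\dlog e=\Omega f$ for some $\Omega\in\cO_{\CC_p}$. By Lemma~\ref{lem:dlog}, $\Omega$ is a unit. Thus $x=\Omega^{-1}e\in T_M\otimes R$ is fixed by $\tau$, and $\dlog x=f$.

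Suppose that (a) fails. Let $\pi_1,\pi_2:X(2M)\to X(M)$ be induced by $z\mapsto z$ and $z\mapsto2z$, and put $x'=(\pi_1^*-\pi_2^*)x$. Then $\dlog x'=(1-B_2)f$. By Proposition~\ref{prop:unit}(2) and Theorem~\ref{thm:reciprocity}, after increasing the level, $x'$ is fixed by $G_F$ and $\partial x'\ne0$. On the other hand, $(\pi_1^*-\pi_2^*)\tilde x$ is a lift of $x'$. All of its $G_F$-conjugates vanish on the imaginary axis, because both $\pi_i$ preserve that path. Hence $\partial x'=0$, a contradiction. This proves (a).

Now take $u$ as in Proposition~\ref{prop:unit}(1). By Theorem~\ref{thm:reciprocity} and the saturation of $L$, the vector $e$ is fixed by $G_F$ modulo $\varpi^rL$. Write $e=s\phi^-+t\phi^+$. Here $s$ is a unit, since otherwise $\tau e=e$ would give $\omega(\tau)\equiv\md(\tau)\equiv1\pmod\varpi$. For $g\in G_F$, we have $\ma(g)\equiv\md(g)\equiv1\pmod{\varpi^r}$, so
\[
0\equiv(g-1)e\equiv t\,\mc(g)\phi^-+s\,\mb(g)\phi^+\pmod{\varpi^rL}.
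\]
Lemma~\ref{lem:GF} gives $\fb\subset\varpi^r\cO$. As $\fb\fc=\varpi^r\cO$, this proves (b). It then follows that $t\in\varpi^r\cO$, so $x$ is a unit multiple of the class of $\phi^-$.

Since $\phi^-(\infty,0)=0$, the symbol $\phi^-$ is itself an integral lift of its class to the middle term of \eqref{eq:relative}. Computing the coboundary with this lift, we obtain from Theorem~\ref{thm:reciprocity} a unit $w\in R^\times$ such that
\begin{equation}\label{eq:key}
\mb(g)\,\phi^+(\infty,0)\equiv w\,\kappa(u)(g)\pmod{\varpi^r}\qquad\text{for all }g\in G_F,
\end{equation}
where the left side lies in $\cO$. By (b) and Lemma~\ref{lem:GF}, the least valuation of the left side is $r+\nu(f)$. By Proposition~\ref{prop:unit}(1), this equals $0$ if $(\star)$ holds, and it is at least $r$ otherwise. This proves the assertions about $\nu(f)$.

Finally, $H^1_c(Y(M),\cO(1))$ surjects onto $T_M\otimes\cO$. So each $\phi\in L$ is the sum of an $\cO$-valued symbol and a $K$-valued boundary symbol on $\Gamma(M)$. The group $G_F$ fixes all boundary symbols, so $(g-1)\phi$ is $\cO$-valued for $g\in G_F$. Taking $\iota$-components, we see that $\mb(g)\phi^+$ and $\mc(g)\phi^-$ are $\cO$-valued. Now (c) follows from (b) and Lemma~\ref{lem:GF}.
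\end{proof}

Statement (a) was already known by work of Ribet and Ohta; see \cite{Ohta}.

\begin{theorem}\label{thm:equiv}
Condition $(\star)$ is equivalent to each of \textup{(i)}, \textup{(ii)} and \textup{(iii)} in Theorem~\ref{thmA}. If it holds, then $\mu(\theta_n(f))=\nu(f)$ and $\lambda(\theta_n(f))=p^n-1$ for all $n\geq0$.
\end{theorem}

\begin{proof}
Assume $(\star)$. By Theorem~\ref{thm:nu}, the symbol $\varpi^r\phi^+$ is $\cO$-valued and takes a unit value at $\{\infty\}-\{0\}$. Its reduction has zero periods on $\Gamma_1(N)$, so it is a boundary symbol on $\Gamma_0(N)$ by Lemma~\ref{lem:shimura}(2). This proves (i). Every $a/p^n$ is $\Gamma_0(N)$-equivalent to $0$, so (i) implies (ii). It also gives the invariants of $\theta_n(f)$, each of whose coefficients is a sum of $p-1$ coefficients of $\vartheta_{n+1}(f)$. Clearly (ii) implies (iii).

Suppose that (iii) holds and $(\star)$ fails. Then $\nu(f)\ge0$. By Lemma~\ref{lem:shimura}(2) with $A=K/\cO$, every $\phi^+(\infty,a/p^n)$ lies in $\cO$. Let $n\ge2$ be such that $\vartheta_n(f)$ is maximal. Its coefficients are then congruent to one another modulo $\varpi$. So, for $p\nmid a$, the residue of $\phi^\alpha(a/p^n)$ depends only on $a$ modulo $p^{n-1}$. By \eqref{eq:dist}, $\alpha\phi^\alpha(a/p^{n-1})$ is a sum of $p$ congruent terms, and hence lies in $\varpi\cO$. Applying \eqref{eq:dist} again gives $\phi^\alpha(a/p^m)\in\varpi\cO$ for $1\le m<n$. As $n$ can be arbitrarily large, this contradicts Proposition~\ref{prop:generation}.
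\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{S:proofB}

\begin{proposition}\label{prop:list}
The form $f_E$ satisfies $(\star)$ if and only if $E$ is isogenous to a curve listed in Theorem~\ref{thmB}.
\end{proposition}

\begin{proof}
If $f_E$ is Eisenstein, then $E[p]$ has semisimplification $1\oplus\omega$, so some isogenous curve has a rational point of order $p$. The converse holds because rational torsion of odd order injects into every good reduction. We may thus assume that $E$ has such a point. By Mazur's theorem \cite{Mazur}, $p\le7$.

We use the standard models \cite{Kubert} in which this point is $(0,0)$. Suppose that $v\ne p$ divides the discriminant and that $(0,0)$ is non-singular modulo $v$. Then the group of non-singular points modulo $v$ has order divisible by $p$. So the singularity is a node and $a_v\equiv v\pmod p$. For such $v$, we have $a_v=-1$ if and only if $v\equiv-1\pmod p$.

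\emph{The case $p=7$.} For coprime integers $m,n$ with $mn(m-n)\ne0$, the model is
\[
y^2+(n^2+mn-m^2)xy+m^2n^3(n-m)y=x^3+m^2n(n-m)x^2.
\]
It has a split node at each prime dividing $mn(m-n)$. Under $(\star)$ there is at most one such prime, so $m/n\in\{-1,2,1/2\}$. These values all give 26b1. This curve has $a_2=1$ and $a_{13}=-1$, so it satisfies $(\star)$.

\emph{The case $p=5$.} With $t=m/n$ in lowest terms, the model is
\[
y^2+(n-m)xy-mn^2y=x^3-mnx^2,\qquad\Delta=m^5n^5(m^2-11mn-n^2),
\]
and $t$ and $-1/t$ give isomorphic curves. There is a split node at each prime dividing $mn$, and $(0,0)$ is non-singular at all other primes. If $5$ divides $m^2-11mn-n^2$, then $\ord_5\Delta\in\{2,3\}$ and the reduction at $5$ is bad. So $(\star)$ forces $|mn|$ to be $1$ or a prime power. In the latter case, we may take $t=\pm\ell^k$, and $(\star)$ becomes the listed condition. If $|mn|=1$, the conductor is $11$, and $E$ is isogenous to the listed curve with $t=11$.

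\emph{The case $p=3$.} The model is
\[
y^2+axy+by=x^3,\qquad\Delta=b^3(a^3-27b),
\]
where $a,b\in\ZZ$, $b>0$, and no prime satisfies both $v\mid a$ and $v^3\mid b$. Good reduction at $3$ means that $3\nmid ab$. If $b=1$, V\'elu's formulas show that the quotient by $(0,0)$ is the curve with parameters $(a+6,\,a^2+3a+9)$. We may therefore assume $b>1$.

At a prime $\ell\mid b$, the reduction is split multiplicative if $\ell\nmid a$. It is additive if $\ell\mid a$, since then the singularity is a cusp and $\ord_\ell\Delta\in\{4,8\}$. At all other primes, $(0,0)$ is non-singular. So $(\star)$ says that $b=\ell^k$, that the prime factors $v\ne\ell$ of $a^3-27b$ are $\equiv-1\pmod3$, and that $\ell\equiv-1\pmod3$ if $\ell\mid a$. Since $\ell\mid a$ exactly when $\ell\mid a^3-27b$, this is the listed condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The equivalences follow from Corollary~\ref{cor:neron}, Theorem~\ref{thm:nu} and Proposition~\ref{prop:list}. Changing the period multiplies the Mazur--Tate elements, the $p$-adic $L$-function and the normalised central value by the same scalar. Hence (b) follows from Theorem~\ref{thm:equiv}. For the same reason, \eqref{eq:H} is invariant under isogeny and equivalent to $\mu(L_p(f_E))\le\nu(f_E)$. The first assertion of (a) is then Proposition~\ref{prop:dichotomy}.

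In case (a), we have $\nu(f_E)\ge0$. So \eqref{eq:H} holds for $p=3$ by Proposition~\ref{prop:generation}. It also holds if $\mu(L_p(E'))=0$ for an isogenous curve $E'$, because $\ord_p(L(E',1)/\Omega_{E'})\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}\label{S:proofC}

Let $N$ be square-free and $f$ Eisenstein. Put $W=H^1_c(Y_0(N)_{\overline\QQ},\FF(1))[\mm]$, and let $e^\pm=(1\mp c)/2$ be the projectors onto $W^\pm$. The dimensions of $W^\pm$ are the same as with coefficients in $\FF_p$.

All cusps of $X_0(N)$ are rational, so on boundary symbols $G_\QQ$ acts by $\varepsilon$ and $T_v$ acts by $v+1$. By the Manin--Drinfeld theorem, the Eichler--Shimura relation $\Fr_v^2-T_v\Fr_v+v=0$, for $v\nmid Np$, therefore holds on the torsion-free group $H^1_c(Y_0(N)_{\overline\QQ},\Zp(1))$. By Chebotarev's theorem,
\begin{equation}\label{eq:ES}
g+\omega(g)g^{-1}=1+\omega(g)\quad\text{on }W,\text{ for all }g\in G_\QQ.
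\end{equation}
Applying this to $g$ and $cg$ gives $e^-ge^-=e^-$ and $e^+ge^+=\omega(g)e^+$. It follows that
\begin{equation}\label{eq:square}
e^+ge^-he^+=e^+ghe^+-e^+ge^+he^+=0\qquad\text{for all }g,h\in G_\QQ.
\end{equation}

\begin{lemma}\label{lem:minus}
We have $\dim W^-=1$.
\end{lemma}

\begin{proof}
The space is non-zero, as it contains the reduction of a primitive multiple of $\phi^-$. By \eqref{eq:ES}, the operator $\tau-\omega(\tau)$ maps $W^-$ into $W^\tau$. This map is injective, since its composite with $e^-$ is the non-zero scalar $1-\omega(\tau)$. Next, $W^\tau$ contains no non-zero boundary symbol, so it injects into $J_0(N)[p]\otimes\FF$. By Lemma~\ref{lem:dlog}, $W^\tau\otimes_\FF\Fbar$ embeds in the space of mod $p$ cusp forms killed by $\mm$. Such a form is determined by its first Fourier coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Assume $(\star)$. By Theorem~\ref{thm:nu}, the symbols $\phi^-$ and $\varpi^r\phi^+$ have non-zero reductions in $W$, and $\mb(g)/\varpi^r$ is a unit for some $g$. By Lemma~\ref{lem:minus}, $e^+g$ is injective on $W^-$ for this $g$. Then \eqref{eq:square} gives $e^-he^+=0$ for all $h$, so $G_\QQ$ acts on $W^+$ by $\omega$.

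The space $W^+$ is spanned by $\FF_p$-valued classes. The image of such a class in $J_0(N)[p]$ is zero or generates a subgroup isomorphic to $\mu_p$. For $p$ odd and $p\nmid N$, every such subgroup lies in the kernel of $J_0(N)\to J_1(N)$, by Vatsal's theorem \cite[Theorem~1.1]{Vatsal05}. Hence every $\varphi\in W^+$ has zero periods on $\Gamma_1(N)$. By Lemma~\ref{lem:shimura}(2), it is a boundary symbol.

The $\Gamma_0(N)$-class of a cusp is determined by the set of primes $\ell\mid N$ dividing its denominator, where $\infty$ has denominator $0$. Suppose that these sets for $x$ and $x'$ differ only in that the second contains $\ell$. For a function $\beta$ on cusp classes,
\[
(\beta|U_\ell)(x)=\beta(x)+(\ell-1)\beta(x'),\qquad(\beta|U_\ell)(x')=\ell\beta(x').
\]
So $(\varphi|U_\ell)(x,x')=\varphi(x,x')$, and this value must vanish if $a_\ell=-1$. As only one prime has $a_\ell\ne-1$, the symbol $\varphi$ is determined by $\varphi(\infty,0)$. Thus $\dim W^+=1$.

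Conversely, assume $\dim W^+=1$. The set $S$ is non-empty by Theorem~\ref{thm:nu}(a). Let $\beta(x)$ be $1$ if no prime of $S$ divides the denominator of $x$, and $0$ otherwise. Then $\beta|T_v=(v+1)\beta$ for $v\nmid N$, and $\beta|U_\ell=\beta$ for $\ell\in S$. For the other primes $\ell\mid N$, Lemma~\ref{lem:local}(1) gives $\beta|U_\ell=\ell\beta=-\beta$. So the boundary symbol of $\beta$ lies in $W^+$, and it is non-zero at $\{\infty\}-\{0\}$. It spans $W^+$, so it is proportional to the reduction of a primitive multiple of $\phi^+$. This is condition (i) of Theorem~\ref{thmA}, and hence $(\star)$ holds.
\end{proof}

\section{Examples}\label{S:examples}

\begin{example}
Let $N=11$ and $p=5$. In general, the stable lattices in $V$ are, up to scaling, $\cO\phi^-\oplus\varpi^i\cO\phi^+$ for $0\le i\le r(f)$. The isogeny class of conductor $11$ is a chain of three curves, so $r(f)=2$. Theorem~\ref{thmA} gives $\nu(f)=-2$, in agreement with the value $L(E,1)/\Omega_E=1/25$ for $E=X_1(11)$. The correction term in Proposition~\ref{prop:unit} is visible here: we have $a_v\equiv1+v+(1-v)\psi_{11}(v)\pmod{25}$ for $v\ne11$, with $\psi_{11}(2)=5$.
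\end{example}

\begin{example}
We return to Example~\ref{ex:intro}. No prime factor of $174=2\cdot3\cdot29$ is $\equiv-1\pmod7$, so all three are split multiplicative for 174b1. Hence $(\star)$ and multiplicity one both fail. By Theorems~\ref{thmB} and \ref{thmC}, multiplicity one fails for every semistable curve outside the class 26b that has a rational point of order $7$ and good reduction at $7$.
\end{example}

\begin{example}
Let $p=3$. The curve $y^2+4xy+2y=x^3$, of conductor $20$, has $a^3-27b=10$. It is in the list of Theorem~\ref{thmB}, so $\lambda(\theta_n(E))=3^n-1$ for all $n$, although it has no split multiplicative prime. The curve $y^2+7xy+7y=x^3$, of conductor $2\cdot7^2\cdot11$, also has exactly one bad prime with $a_\ell\ne-1$. Since $7\equiv1\pmod3$, its $\lambda$-invariants are eventually constant. So the last clause of $(\star)$ cannot be omitted.
\end{example}

\end{document}
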